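\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Proof}{{\it Proof. }}
\newcommand{\QED}{{\hfill $Q.E.D.$}\medskip}

\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Gal}{\mathrm{Gal}(\overline{\mathbb{Q}}/\mathbb{Q})}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\GT}{\widehat{GT}}

\begin{document}

\title[Picard numbers and the absolute Galois group]
{Surfaces of Beauville type, Picard numbers and the absolute Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An unmixed Beauville surface is given by two surjections of the free profinite
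group $F$ of rank two onto a finite group. Every automorphism of $F$ which
preserves the three inertia classes therefore acts on these surfaces, and on
all free quotients of products of two triangular curves. Galois conjugations
are among these automorphisms.

We prove that they are exactly the ones which preserve the Picard numbers of
all such quotients. More generally, an arbitrary outer automorphism of $F$ lies
in $\Gal\times\SSS_3$ as soon as it sends any two dessins drawn on the same
curve to dessins with isogenous Jacobians. None of the
Grothendieck--Teichm\"uller relations is assumed. It follows that Picard
numbers provide a complete system of Galois invariants for dessins and for
unmixed Beauville surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Beauville surfaces, introduced by Catanese \cite{cat} after an example in
\cite{bea}, are the rigid surfaces isogenous to a product of two curves of
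genus at least $2$. Bauer, Catanese and Grunewald showed in \cite{bcg} how to
read their isomorphisms and their real structures from finite groups. Their
treatment of reality rests on an explicit formula: complex conjugation replaces
a system of generators $(a,c)$ by $(a^{-1},c^{-1})$.

Every element of $\Gal$ acts by a substitution of the generators, and
Gonz\'alez-Diez and Jaikin-Zapirain \cite{gj} proved that the resulting action
on Beauville surfaces is faithful (see also \cite{bcg2}). This paper is about
the opposite question, which goes back to Grothendieck \cite{esq}: which
substitutions arise in this way?

All our curves are smooth, projective and defined over $\Qb\subset\C$. Put
$B:=\{0,1,\infty\}$ and let $F$ be the algebraic fundamental group of
$\PP^1-B$. It is the profinite completion of
$\langle x_0,x_1,x_\infty\mid x_0x_1x_\infty=1\rangle$. An open subgroup
$U\le F$ determines a curve $X_U$ and a {\it Belyi map} $X_U\to\PP^1$, that is,
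a covering unramified outside $B$. If $U$ is normal we call $X_U$ a
{\it triangular curve} with group $F/U$.

\begin{df}
A surface of Beauville type is a surface presented as
$S=(C_1\times C_2)/H$, where $C_1,C_2$ are triangular curves of genus $\ge2$
with groups $G_1,G_2$, and $H\le G_1\times G_2$ acts freely.
\end{df}

The unmixed Beauville surfaces are obtained when $H$ is the graph of an
isomorphism. In general $S$ is determined by the inverse image $\tilde H$ of
$H$ in $F\times F$.

We call an automorphism $\alpha$ of $F$ {\it peripheral} if, for each $j\in B$,
it preserves the conjugacy class of the closed subgroup $\langle x_j\rangle$.
We write $\Out^\sharp(F)$ for the group of peripheral outer automorphisms. For
such an $\alpha$ the group $(\alpha\times\alpha)(\tilde H)$ defines another
surface of Beauville type, denoted by $\alpha\cdot S$. By Belyi's theorem
\cite{bel} we have an inclusion
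$$\Gal\subset\Out^\sharp(F),$$
and $\sigma\cdot S$ is the conjugate of $S$ by $\sigma$. We write $\rho$ for
the Picard number.

\bigskip
\centerline{\it 1. Which substitutions are Galois conjugations?}
\medskip

Conjugate surfaces have the same Picard number. This necessary condition turns
out to be sufficient.

\begin{teo}\label{surf}
An element $\alpha\in\Out^\sharp(F)$ belongs to $\Gal$ if and only if
$\rho(\alpha\cdot S)=\rho(S)$ for every surface $S$ of Beauville type.
\end{teo}

The Picard number is determined by the periods of $S$. So the theorem describes
$\Gal$ by means of finite groups and Riemann surfaces, without reference to
equations or to field automorphisms.

The descriptions of $\Gal$ known to us ask for compatibility with homomorphisms
between the fundamental groups of several varieties, some of dimension at least
two. This holds for Pop's solution of the problem of Ihara and Oda--Matsumoto
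\cite{pop}, and for its variant for hyperplane arrangements by Pop and Topaz
\cite{pt}. The closest to ours is the work of Tsujimura \cite{tsu} and of
Hoshi, Mochizuki and Tsujimura \cite{hmt}, who construct the conjugacy class of
$\Gal$ inside the Grothendieck--Teichm\"uller group $\GT$ by group theoretic
means. In Theorem \ref{surf} there is only the group $F$, and the only
conditions are equalities of integers.

\bigskip
\centerline{\it 2. How much has to be assumed?}
\medskip

Theorem \ref{surf} is deduced from a stronger result, in which $\alpha$ is an
arbitrary automorphism. The group $\SSS_3=\mathrm{Aut}(\PP^1-B)$ embeds in
$\Out(F)$, commutes with $\Gal$, and meets $\Out^\sharp(F)$ trivially.

\begin{teo}\label{main}
For $\alpha\in\Out(F)$ the following are equivalent:

(i) $\alpha\in\Gal\times\SSS_3$;

(ii) $\rho(X_{\alpha U}\times X_{\alpha V})=\rho(X_U\times X_V)$ for all open
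subgroups $U,V\le F$;

(iii) whenever the curves $X_U$ and $X_V$ are isomorphic, the curves
$X_{\alpha U}$ and $X_{\alpha V}$ have isogenous Jacobians.
\end{teo}

In (iii) the isomorphism need not respect the Belyi maps. The isogenies need
not be compatible with each other, with $\alpha$, or with the polarizations.
The recovery of a curve from the isogeny classes of the Jacobians of its
coverings has been studied over finite fields, see \cite{bkt}, \cite{sv},
\cite{bv}. There the Frobenius endomorphism is part of the data, whereas our
ground field is algebraically closed.

\bigskip
\centerline{\it 3. When are two Beauville surfaces conjugate?}
\medskip

Let $F_n$ be the intersection of the open subgroups of $F$ of index $\le n$,
and let $Q_n$ be the finite group $F/F_n$. Let $\Gamma_n$ be the group of
automorphisms of $Q_n$ which preserve the conjugacy class of each
$\langle x_j\rangle$, as well as the function
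$(U,V)\mapsto\rho(X_U\times X_V)$ on pairs of subgroups of $Q_n$.

We regard an unmixed Beauville structure on a finite group $G$ as a pair
$\varphi$ of surjections $F\to G$, and write $S(\varphi)$ for the surface. The
group $\Gamma_n$ acts on these structures if $n\ge|G|$. Two structures give
isomorphic surfaces exactly when they are equivalent under the explicit finite
group ${\rm A}_{\mathbb U}(G)$ of \cite[Section 3.1]{bcg}.

\begin{teo}\label{finite}
1. We have $\Gal\cong\varprojlim\Gamma_n/\mathrm{Int}(Q_n)$.

2. For every $d$ there is an $n_0\ge d$ with the following property for all
$n\ge n_0$. Two Belyi maps of degree $\le d$ are Galois conjugate if and only
if their subgroups lie in the same $\Gamma_n$-orbit. If $\varphi,\varphi'$ are
unmixed Beauville structures on a group $G$ of order $\le d$, then
$S(\varphi')$ is isomorphic to a Galois conjugate of $S(\varphi)$ if and only
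if $\Gamma_n\varphi$ meets ${\rm A}_{\mathbb U}(G)\varphi'$.
\end{teo}

The first part should be compared with Guillot's description \cite{gui} of the
group $\GT_0\supset\GT$ as a limit of finite groups.

\bigskip
\centerline{\it 4. Is $\GT$ equal to $\Gal$?}
\medskip

By work of Drinfeld \cite{dri} and Ihara \cite{iha} one has
$\Gal\subset\GT\subset\Out^\sharp(F)$; see \cite{sch} for recent progress on
$\GT$. We do not decide whether the first inclusion is an equality, but Theorem
\ref{surf} turns this into a question about surfaces.

\begin{cor}
A peripheral outer automorphism which preserves the Picard numbers of the
surfaces of Beauville type satisfies all the relations defining $\GT$. The
equality $\GT=\Gal$ holds if and only if $\GT$ preserves these Picard numbers.
\end{cor}

The heart of the paper is the implication (iii) $\Rightarrow$ (i) of Theorem
\ref{main}, proved in Section \ref{proof} in four steps.

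\begin{itemize}
\item The dimensions of the Jacobians show that $\alpha$ is peripheral, up to
$\SSS_3$.
\item Their $p$-ranks show that $\alpha$ preserves harmonic quadruples. This
produces a field automorphism $\sigma$.
\item Their toric ranks show that $\alpha$ acts like $\sigma$ on any given
covering of $\PP^1$, after composition with a sufficiently large Belyi map.
\item A Belyi map which reduces to the Frobenius morphism allows us to remove
this composition.
\end{itemize}

The idea of letting $\alpha$ act on $\Qb$ through larger and larger Belyi maps
comes from \cite{tsu} and \cite{hmt}. For elements of $\GT$ the actions through
a Belyi map and through its composite with a further one are compatible. For a
general $\alpha$ no such compatibility is available, which is the reason for
the last step.

\section{Belyi maps and their transforms}\label{transforms}

The {\it cusps} of a Belyi map $\beta:X\to\PP^1$ are the points of
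$\beta^{-1}(B)$. Belyi's theorem says that any finite subset of $X(\Qb)$
consists of cusps of some Belyi map. By \cite[Theorem 2.5]{moc} one can also
require that a given point outside this subset is not a cusp.

Fix an automorphism $\alpha$ of $F$. If $(X,\beta)$ corresponds to $U\le F$, we
call the pair $(X',\beta')$ corresponding to $\alpha U$ its {\it transform}.
The group $U$ is the fundamental group of $X$ minus its cusps. Hence every
covering of $X$ unramified outside the cusps is transformed into a covering of
$X'$. This operation preserves degrees, Galois groups and normalized fibre
products. The curve $X'$ may depend on $\beta$ and not only on $X$.

Suppose now that $\alpha$ is peripheral. Looking at the abelianization of $F$
we find a unit $\chi\in\hat\Z^*$ such that $\alpha(x_j)$ is conjugate to
$x_j^\chi$ for all $j$. The subgroup $\langle x_j\rangle$ is its own
normalizer \cite{hr}, so the cusps above $j$ correspond to the $U$-orbits on
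the set of conjugates of $\langle x_j\rangle$. Therefore $\alpha$ induces a
bijection $P\mapsto P'$ from the cusps of $\beta$ to those of $\beta'$.

This bijection is compatible with coverings and preserves their ramification
indices. In particular $X'$ has the same genus as $X$. For every set $Z$ of
cusps we get an isomorphism $\pi_1(X-Z)\to\pi_1(X'-Z')$ of algebraic
fundamental groups. It sends a small positive loop around $P$ to a conjugate of
the $\chi$-th power of such a loop around $P'$. If $\alpha$ comes from
$\sigma\in\Gal$, then all of this is conjugation by $\sigma$.

\begin{df}
Let $Z_1\subset X_1$ and $Z_2\subset X_2$ be finite subsets of two curves, with
a given bijection $Z_1\to Z_2$. We call $(X_1,Z_1)$ and $(X_2,Z_2)$ twins if
there are an isomorphism $\theta:\pi_1(X_1-Z_1)\to\pi_1(X_2-Z_2)$ and a unit
$\chi\in\hat\Z^*$ such that

1. $\theta$ sends a positive loop around each point of $Z_1$ to a conjugate of
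the $\chi$-th power of a positive loop around the corresponding point of $Z_2$,

2. connected coverings of $X_1$ and $X_2$ which correspond under $\theta$ have
isogenous Jacobians.
\end{df}

\begin{lem}\label{twin}
Let $\alpha$ be peripheral and satisfy condition (iii) of Theorem \ref{main}.
Let $\beta_1,\beta_2$ be Belyi maps on the same curve $X$, and let $Z$ be a set
of cusps of both. Then the two transforms of $(X,Z)$ are twins.
\end{lem}

\Proof
Both fundamental groups are identified with $\pi_1(X-Z)$, and this defines
$\theta$. If $\pi:Y\to X$ is unramified outside $Z$, apply (iii) to the Belyi
maps $\beta_1\circ\pi$ and $\beta_2\circ\pi$ on $Y$.
\QED

We need some notation in genus zero, still for peripheral $\alpha$. Let
$\gamma:\PP^1\to\PP^1$ be a Belyi map having $0,1,\infty$ among its cusps. We
identify the transformed curve with $\PP^1$ in such a way that $0'=0$, $1'=1$,
$\infty'=\infty$. The bijection on cusps then becomes an injection
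$$f_\gamma:\gamma^{-1}(B)\to\PP^1(\Qb).$$
If the branch points of $u:X\to\PP^1$ are cusps of $\gamma$, then $u$ has a
transform $u_\gamma:X_\gamma\to\PP^1$. For every cusp $P$ of $\gamma\circ u$ we
have
\begin{equation}\label{fibre}
u_\gamma(P')=f_\gamma(u(P)).
\end{equation}

We say that a statement holds {\it for large $\gamma$} if it holds whenever the
cusps of $\gamma$ include a suitable finite set. A sequence $(\gamma_n)$ is
{\it exhaustive} if every point of $\PP^1(\Qb)$ is a cusp of almost all
$\gamma_n$. If a statement does not hold for large $\gamma$, then it fails for
all the terms of some exhaustive sequence.

\section{Reduction of coverings}

A {\it place} $v$ is a non archimedean place of $\Qb$, and $p$ denotes its
residue characteristic. If a curve has a smooth model at $v$, we write
$P\equiv Q$ for two points with the same reduction. For a given curve this
makes sense at all places above almost all primes. On $\PP^1$ we use the
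standard model.

We write $t(Y)$ for the toric rank of the semistable reduction at $v$ of the
Jacobian $J(Y)$. It is the first Betti number of the dual graph of any
semistable reduction of $Y$ (\cite[9.2]{blr}). The toric rank is invariant
under isogeny, and so is the $p$-rank in the case of good reduction. We shall
use two more standard facts.

\medskip
A) (\cite[Exp.~XIII]{sga}, \cite{sai}.) Let $X-Z$ be hyperbolic, and let
$Y\to X$ be a Galois covering of degree prime to $p$, unramified outside $Z$.
Mark $Y$ by the inverse image of $Z$. Then the covering extends to the stable
marked models. Above each component of the special fibre it is tame, and
branched at most at the nodes and the marked points. If the stable model of
$(X,Z)$ is smooth, so is that of $Y$. In this case reduction is a bijection
between the isomorphism classes of such coverings of the two fibres.

\medskip
B) (Hilbert's irreducibility theorem, \cite[Chapter 3]{ser}.) Let $W\to\PP^1$
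be a finite morphism over a number field $K$, with $W$ an integral curve. For
all $a\in\Z$ outside a set of density zero, the fibre above $a$ is reduced and
its points form one orbit of $\mathrm{Gal}(\Qb/K)$.

\subsection{The $p$-rank and harmonic quadruples}

The use of coverings of degree $p-1$ to locate points of the line modulo $p$ is
borrowed from Tamagawa \cite{tam}. He can compare Hasse--Witt invariants
character by character. We only know their sum, but for a harmonic quadruple
this sum is extremal.

\begin{lem}\label{harm}
If $(\PP^1;\infty,1,-1,0)$ and $(\PP^1;\infty,1,-1,\lambda)$ are twins, then
$\lambda=0$.
\end{lem}

\Proof
Let $v$ be a place with $p\ge5$ at which $\lambda$ is integral and
$\lambda^2\not\equiv1$. Put $m:=(p-1)/2$ and consider the curve
$$H_\lambda:\quad w^2=(u^{p-1}+\lambda)^2-1,$$
mapping to the line by $z=u^{p-1}+\lambda$. It is the fibre product of the
double covering branched at $\pm1$ and of the cyclic covering of degree $p-1$
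branched at $\lambda,\infty$. So $H_\lambda$ corresponds to $H_0$, and their
Jacobians are isogenous. Both curves have genus $p-2$ and good reduction at
$v$.

Over the residue field write
$$((\lambda+s)^2-1)^m=\sum_{i=0}^{p-1}c_is^i .$$
The entry $(i,j)$ of the Cartier--Manin matrix of $H_\lambda$, for
$1\le i,j\le p-2$, is the coefficient of $u^{ip-j}$ in
$\sum_k c_ku^{k(p-1)}$ (see \cite{yui}). This matrix is diagonal with entries
$c_1,\dots,c_{p-2}$, so the $p$-rank is the number of these which are not zero.
For $H_0$ the vanishing entries are those of odd index. Hence exactly $m$ of
the entries vanish for $H_\lambda$ too.

Logarithmic differentiation gives
$$(\lambda^2-1)(i+1)c_{i+1}=2\lambda(m-i)c_i+(2m-i+1)c_{i-1}.$$
If two consecutive entries were zero, we would get $c_{p-1}=0$, whereas
$c_{p-1}=1$. The only subset of $\{1,\dots,2m-1\}$ with $m$ elements, no two of
them consecutive, is the set of odd numbers. Therefore $c_{p-2}=0$. But
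$c_{p-2}$ is the reduction of $-\lambda$. Thus $\lambda\equiv0$ at the places
above almost all primes, and $\lambda=0$.
\QED

\subsection{The toric rank and congruences}

Dual graphs are recovered from coverings in a similar spirit in \cite{moc2}.
The next two lemmas need only the toric ranks.

\begin{lem}\label{cong}
Let $X$ be a curve of genus $\ge1$ with a smooth model at $v$, where $p\ne2$,
and let $P\ne Q$ be points of $X$. Then $P\equiv Q$ if and only if $t(Y)>0$ for
some double covering $Y\to X$ branched exactly at $P$ and $Q$.
\end{lem}

\Proof
If $P\not\equiv Q$, every such $Y$ has good reduction by A). If $P\equiv Q$,
the stable marked reduction consists of the smooth reduction $\bar X$ and of a
rational tail carrying $P$ and $Q$. Above the tail any such $Y$ is connected,
and it is unramified at the node because the number of branch points is even.
Above $\bar X$ it is unramified. Twisting if necessary by a nontrivial
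unramified double covering of $X$, we may assume that it is connected there as
well. The reduction of $Y$ then has two components meeting in two points, so
$t(Y)=1$.
\QED

Let now $L$ have genus zero and let $Z\subset L$ have at least three points.
The dual graph of the stable reduction of $(L,Z)$ is a tree. Every edge divides
$Z$ into two {\it sides}, each with at least two elements, and these partitions
determine the tree. Every vertex divides $Z$ into at least three
{\it branches}, one for each node or marked point on the corresponding
component.

\begin{lem}\label{tree}
Let $(L,Z)$ and $(L',Z')$ be twins of genus zero, and let $v$ be any place.

1. The bijection $Z\to Z'$ induces an isomorphism $\xi\mapsto\xi'$ of the two
trees.

2. Let $Y\to L$ be a Galois covering of degree prime to $p$, unramified outside
$Z$, and let $Y'\to L'$ correspond to it. Then the reduction of $Y$ has as many
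components above a vertex $\xi$ as the reduction of $Y'$ has above $\xi'$.
\end{lem}

\Proof
Let $n_\xi$ and $n_e$ be the numbers of vertices and edges of the dual graph of
$Y$ above a vertex $\xi$ and an edge $e$. Choose a prime $q>2^{|Z|}$ which does
not divide $p\cdot\deg(Y/L)$.

Let $\mathcal P$ be a partition of $Z$ whose blocks are not all single points.
There is a function $a:Z\to\F_q$ such that the subsets of $Z$ on which $a$ sums
to zero are exactly the unions of blocks. Indeed, in the space of functions
with sum zero on each block, we only have to avoid fewer than $q$ hyperplanes.
Consider the cyclic covering of $L$ of degree $q$ with local monodromies $a$.
Its reduction splits completely above an edge, respectively a vertex, if and
only if all the sides, respectively branches, are unions of blocks. We call
such edges and vertices split.

Let $Y_a$ be the fibre product of this covering with $Y$. The two degrees are
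coprime. Hence, in passing from $Y$ to $Y_a$, the numbers $n_\xi$ and $n_e$ are
multiplied by $q$ in the split case and are unchanged otherwise. Comparing the
Euler characteristics of the dual graphs we obtain
\begin{equation}\label{euler}
t(Y_a)-t(Y)=(q-1)\Big(\sum_{e\ {\rm split}}n_e-\sum_{\xi\ {\rm split}}n_\xi\Big).
\end{equation}
The covering corresponding to $Y_a$ is $Y'_a$, so the left hand side is the
same for $L$ and for $L'$.

Take first a partition into two blocks of size at least two. No vertex is
split, and an edge is split only if its sides are the two blocks. For $Y=L$
formula (\ref{euler}) tells us whether such an edge exists, which proves 1. For
general $Y$ it shows that the numbers $n_e$ agree.

If the tree has a single vertex, then $n_\xi=1$. Otherwise take for
$\mathcal P$ the partition into the branches of $\xi$. Every other vertex has a
branch, and every edge not adjacent to $\xi$ has a side, which is a proper
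nonempty subset of a block. So $\xi$ is the only split vertex, and the split
edges are those adjacent to it. Now (\ref{euler}) determines $n_\xi$.
\QED

\subsection{Maps which respect congruences}

\begin{lem}\label{alg}
Let $X$ be a curve and let $W\subset X\times\PP^1$ be a reduced, possibly
singular or reducible curve which is finite over $X$. Let
$\phi:X(\Qb)\to\PP^1(\Qb)$ be a map of sets whose graph lies in $W$. Suppose
that, at all places above almost all primes, $P\equiv Q$ implies
$\phi(P)\equiv\phi(Q)$. Then some component of $W$ is the graph of a morphism
$X\to\PP^1$.
\end{lem}

\Proof
Let $d$ be the degree of $W$ over $X$, and choose a point $Q$ whose fibre
consists of $d$ distinct points $w_1,\dots,w_d\in\PP^1$. Choose a rational
function $h$ on $X$ whose only zero is $Q$. Let $K$ be a number field over
which $X$, $Q$, $h$, the $w_j$ and the components $W_i$ of $W$ are defined.

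Take a prime $p$ so large that the following hold at all places above $p$: the
hypothesis applies, $W$ extends to a finite flat scheme over the smooth model
of $X$, the $w_j$ have distinct reductions, and $h(P)\equiv0$ implies
$P\equiv Q$. By B) there is an integer $a$ divisible by $p$ such that each map
$W_i\to X\xrightarrow{h}\PP^1$ has above $a$ a reduced fibre which is a single
Galois orbit. Pick $P$ with $h(P)=a$. Then $P\equiv Q$ at {\it every} place
above $p$, and so $\phi(P)\equiv\phi(Q)$ at every such place.

Fix one of these places $v$, and let $\tau\in\mathrm{Gal}(\Qb/K(P))$. The point
$\phi(Q)$ is one of the $w_j$, hence fixed by $\tau$. The congruence at
$v\circ\tau$ therefore says that $\tau\phi(P)\equiv\phi(Q)\equiv\phi(P)$ at
$v$. On the other hand the fibre of $W$ above $P$ has the same reduction as the
fibre above $Q$, so its $d$ points are pairwise incongruent. Thus
$\tau\phi(P)=\phi(P)$. Since $\mathrm{Gal}(\Qb/K(P))$ is transitive on the
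fibre of each $W_i$ above $P$, the component through $(P,\phi(P))$ has degree
one over $X$.
\QED

\section{Automorphisms which respect Jacobians}\label{proof}

In this section $\alpha$ is an automorphism of $F$ which satisfies condition
(iii) of Theorem \ref{main}, and we prove that it satisfies (i). We may replace
$\alpha$ by $\sigma\circ\alpha$ for any $\sigma\in\Gal\times\SSS_3$, since this
does not affect (iii).

\subsection{The cusps}

\begin{prop}\label{periph}
After composition with an element of $\SSS_3$, the automorphism $\alpha$ is
peripheral.
\end{prop}

\Proof
By (iii) the genus of the transform of $(X,\beta)$ depends only on $X$. Denote
it by $g'(X)$. The identity map of $\PP^1$ is its own transform, so
$g'(\PP^1)=0$.

Step 1. Let $\gamma$ be a Belyi map on $L=\PP^1$ with set of cusps $Z$. Its
transform is a curve $L'$ of genus zero, with set of cusps $Z'$ say. The two
fundamental groups have the same rank, so $|Z'|=|Z|\ge3$. We claim that there
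is a bijection $s\mapsto s'$ from $Z$ to $Z'$ such that the cyclic coverings
branched at two points $s_1,s_2$ are transformed into those branched at
$s_1',s_2'$.

The cyclic coverings branched at $s_1,s_2$ form a tower of rational curves, and
so do their transforms. A nontrivial cyclic covering of a line by a line is
totally ramified at two points and unramified elsewhere. Hence the transformed
tower belongs to a pair of points of $Z'$, and we get a bijection between the
pairs in $Z$ and the pairs in $Z'$.

Identify $H^1(L-Z,\F_2)$ with the space of subsets of $Z$ of even cardinality.
Our bijection of pairs is the restriction of the linear isomorphism induced by
$\alpha$. A hyperplane in this space is given by a partition
$Z=Z_1\sqcup Z_2$ into nonempty sets, and exactly $|Z_1||Z_2|$ pairs lie
outside it. This number is minimal if and only if one part is a single point
$s$, and the pairs outside the hyperplane are then those containing $s$. The
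claim follows.

Step 2. Let $Y\to L$ be a Galois covering of degree $d$, unramified outside
$Z$. Let $m_\gamma(s)$ be the ramification index of its transform above $s'$.
We claim that $m_\gamma(s)=1$ if $Y$ is unramified above $s$.

Choose a prime $q\nmid d$, and let $Y_{s_1s_2}$ be the fibre product of $Y$
with the cyclic covering of degree $q$ branched at $s_1,s_2$. Hurwitz's formula
gives
\begin{equation}\label{hur1}
2g'(Y_{s_1s_2})-2=q\,(2g'(Y)-2)+(q-1)\,d\,
\Big(\frac1{m_\gamma(s_1)}+\frac1{m_\gamma(s_2)}\Big),
\end{equation}
\begin{equation}\label{hur2}
2g'(Y)-2=d\,\Big(-2+\sum_{s\in Z}\Big(1-\frac1{m_\gamma(s)}\Big)\Big).
\end{equation}
Let $\tilde\gamma$ be any Belyi map on $L$ whose set of cusps $\tilde Z$
contains $Z$. Since $|Z|\ge3$, formula (\ref{hur1}) shows that
$m_{\tilde\gamma}=m_\gamma$ on $Z$. Then (\ref{hur2}) shows that
$m_{\tilde\gamma}=1$ on $\tilde Z-Z$.

Suppose that $Y$ is unramified above $s\in Z$. Choose a Belyi map $\gamma_1$
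whose cusps include the branch points of $Y$ but not $s$, and then
$\tilde\gamma$ whose cusps include those of $\gamma$ and of $\gamma_1$.
Comparing $\tilde\gamma$ with both, we find
$m_\gamma(s)=m_{\tilde\gamma}(s)=1$.

Step 3. Compose $\alpha$ with an element of $\SSS_3$ so that, for
$\gamma={\rm id}$, the bijection of Step 1 is the identity of $B$. Then
$\alpha$ fixes every cyclic covering branched at two points of $B$. In
particular it fixes the normal subgroup $U_n$ corresponding to $z\mapsto z^n$.
Pull back by this map the cyclic covering of prime degree $q\nmid n$ branched
at $1,\infty$. The result is its own transform, and $0$ is the only cusp above
which it is unramified. By Step 2 we have $0'=0$ for $\gamma=z^n$.

Let $N$ be an open normal subgroup of $F$ containing $x_0^n$. The covering of
the $z$-line given by $N\cap U_n$ is unramified above $0$. By Step 2 so is its
transform, that is, $x_0^n\in\alpha(N)$. Therefore $y:=\alpha^{-1}(x_0)$ has
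finite order in the quotient of $F$ by the closed normal subgroup generated by
$x_0^n$. This quotient is the free profinite product of $\Z/n\Z$ and $\hat\Z$,
and its torsion elements are conjugate into the first factor \cite{hr}.

As $n$ is arbitrary, $y$ is conjugate into $\langle x_0\rangle$ in every finite
quotient of $F$, hence in $F$. It is conjugate to a generator, because it is
part of a basis of the abelianization. The same argument applies to $x_1$ and
$x_\infty$.
\QED

From now on $\alpha$ is peripheral, and the notation of Section
\ref{transforms} is available.

\subsection{The field automorphism}

\begin{prop}\label{field}
There is $\sigma\in\Gal$ such that, for each $a\in\Qb$, we have
$f_\gamma(a)=\sigma(a)$ for large $\gamma$.
\end{prop}

\Proof
A harmonic quadruple is the set of cusps of the Belyi map $z^2$, in a suitable
coordinate $z$, and this map is its own transform. By Lemmas \ref{twin} and
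\ref{harm}, every $f_\gamma$ sends harmonic quadruples of cusps to harmonic
quadruples.

We now follow von Staudt's classical argument. Let $(\gamma_n)$ be exhaustive
and put $f_n:=f_{\gamma_n}$. For given $a,b\in\Qb$, each identity below holds
for almost all $n$. The quadruple $(a,b;\frac{a+b}2,\infty)$ is harmonic if
$a\ne b$, so $2f_n(\frac{a+b}2)=f_n(a)+f_n(b)$. Together with $f_n(0)=0$ this
gives $f_n(a+b)=f_n(a)+f_n(b)$. The quadruple $(a,-a;1,a^2)$ is harmonic if
$a\ne0,\pm1$, so $f_n(a^2)=f_n(a)^2$. Hence $f_n(ab)=f_n(a)f_n(b)$.

It follows that $f_n(a)$ is a root of the minimal polynomial of $a$ for almost
all $n$. By a diagonal argument there is a subsequence along which each
$f_n(a)$ is eventually constant. The limit is a ring endomorphism of $\Qb$,
hence an element of $\Gal$.

It remains to show that any two limits $\sigma,\tau$, obtained from arbitrary
exhaustive sequences, coincide. Let $E_b$ be the double covering of $\PP^1$
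branched at $0,1,\infty,b$, and put $\kappa:=\tau\sigma^{-1}$. By Lemma
\ref{twin} the curves $E_b$ and $E_{\kappa(b)}$ are isogenous for all
$b\ne0,1$. Suppose that $\kappa$ acts nontrivially on a Galois number field
$K$. Take a prime $\mathfrak p$ of $K$ above an odd prime which splits
completely, so that $\kappa^{-1}\mathfrak p\ne\mathfrak p$. Choose an integer
$b$ of $K$ with $b\equiv0$ mod $\mathfrak p$ and $b\equiv-1$ mod
$\kappa^{-1}\mathfrak p$. At a place above $\mathfrak p$ we then have
$t(E_b)=1$ and $t(E_{\kappa(b)})=0$, a contradiction.
\QED

Replacing $\alpha$ by $\sigma^{-1}\alpha$, we assume for the rest of the
section that $\sigma=1$. We have to prove that $\alpha$ is inner.

\subsection{Curves of positive genus}

\begin{prop}\label{large}
Let $X$ have genus $\ge1$ and let $u:X\to\PP^1$ be non constant. For large
$\gamma$ the covering $u_\gamma:X_\gamma\to\PP^1$ is isomorphic to $u$.
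\end{prop}

\Proof
Otherwise there is an exhaustive sequence $(\gamma_n)$ such that no
$u_{\gamma_n}$ is isomorphic to $u$. For almost all $n$ the covering
$u_{\gamma_n}$ has the same degree and the same branch points as $u$. There are
finitely many such coverings. Passing to a subsequence, we may identify all the
$u_{\gamma_n}$ with one covering $u':X'\to\PP^1$.

Let $P\in X(\Qb)$. By (\ref{fibre}), for almost all $n$ the correspondence
between cusps is a bijection from the fibre $u^{-1}(u(P))$ to the fibre
$u'^{-1}(u(P))$. Along a diagonal subsequence these bijections stabilize. We
obtain a bijection $P\mapsto P'$ from $X(\Qb)$ to $X'(\Qb)$ with
$u'(P')=u(P)$.

Choose a non constant function $w$ with $\Qb(X)=\Qb(u,w)$, and repeat the
construction for $w$ along a further subsequence. This gives
$w'':X''\to\PP^1$ and a bijection $P\mapsto P''$ with $w''(P'')=w(P)$. Both
$X'$ and $X''$ have the genus of $X$.

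Let $P\ne Q$. By Lemma \ref{twin}, applied to $\gamma_n\circ u$ and
$\gamma_n\circ w$ for large $n$, the marked curves $(X';P',Q')$ and
$(X'';P'',Q'')$ are twins. Exclude the prime $2$ and the finitely many primes
above which $X'$, $X''$ or $w''$ has bad reduction. At all the other places
Lemma \ref{cong} gives
$$P'\equiv Q'\ \Longrightarrow\ P''\equiv Q''\ \Longrightarrow\
w(P)\equiv w(Q).$$
So Lemma \ref{alg} applies to the map $\phi(P'):=w(P)$ on $X'(\Qb)$. Its graph
lies in the inverse image $W$, under $u'\times{\rm id}$, of the curve
$(u,w)(X)\subset\PP^1\times\PP^1$.

We get a morphism $w':X'\to\PP^1$ such that $(u',w')$ maps $X'$ onto
$(u,w)(X)$. The normalization of this image is $X$, so $u'$ factors through
$u$. As the two degrees are equal, $u'$ is isomorphic to $u$, a contradiction.
\QED

\begin{cor}\label{self}
For every Belyi map $\beta$ on a curve $X$, with set of cusps $Z$, the marked
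curve $(X,Z)$ and its transform are twins.
\end{cor}

\Proof
It suffices to show that $J(X')$ is isogenous to $J(X)$ for every pair
$(X,\beta)$. This is trivial in genus zero. Otherwise, for large $\gamma$, the
transform of $(X,\gamma\circ\beta)$ has underlying curve $X$ by Proposition
\ref{large}. Apply (iii) to $\beta$ and $\gamma\circ\beta$.
\QED

\subsection{Back to three points}

Fix a triangular curve $C\to\PP^1$ of genus $\ge1$, with group $G$. For every
Belyi map $\delta$ on $\PP^1$ having $0,1,\infty$ among its cusps, the
transform $C_\delta\to\PP^1$ is again a triangular curve of degree $|G|$. In
this subsection $\cong$ denotes isomorphism of coverings. We know that
$C_\delta\cong C$ for large $\delta$, and we want the same for
$\delta={\rm id}$.

There are finitely many triangular curves of degree $|G|$. Choose models of all
these coverings over one number field $K_0$. Call a prime $p$ {\it good} if it
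does not divide $|G|$, splits completely in $K_0$, and all the models have good
reduction above $p$. There are infinitely many good primes. At a place above a
good prime the reduced coverings are defined over $\F_p$. So each of them is
isomorphic to its normalized pull back by the Frobenius map $z\mapsto z^p$.

If $h$ is a coordinate on a line, we write $f\equiv h^e$ when $f-h^e$, as a
rational function of $h$, has Gauss norm $<1$ at $v$.

\begin{lem}\label{link}
Let $\gamma$ be a Belyi map on $L=\PP^1$, with two factorizations
$$\gamma=\delta_1\circ h_1=\delta_2\circ h_2.$$
Here $\delta_1,\delta_2$ are Belyi maps having $0,1,\infty$ among their cusps,
and $h_2$ has degree one. Suppose that $h_1\equiv h_2^e$ at some place above a
good prime $p$, where $e=1$ or $e=p$. Then $C_{\delta_1}\cong C_{\delta_2}$.
\end{lem}

\Proof
Let $Z$ be the set of cusps of $\gamma$. It contains $h_1^{-1}(B)$ and
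$h_2^{-1}(B)$. Let $(L',Z')$ and $h_i':L'\to\PP^1$ be the transforms. By
Corollary \ref{self} we may use Lemma \ref{tree}. Let $\xi$ be the vertex of
the tree of $(L,Z)$ at which the three points of $h_2^{-1}(B)$ lie in different
branches. The reduction $z$ of $h_2$ is a coordinate on the corresponding
component. Likewise the reduction $z'$ of $h_2'$ is a coordinate on the
component $\xi'$.

We first show that $h_1'\equiv (h_2')^e$. The divisors of $h_1$ and of $1-h_1$
are supported in $Z$, and these functions reduce to $z^e$ and $(1-z)^e$. The
sum of the multiplicities over a branch of $\xi$ is the order of the reduced
function at the corresponding point. The transform preserves multiplicities and
branches. Hence $h_1'=c_0f_0$ and $1-h_1'=c_1f_1$, where $c_0,c_1$ are
constants and $f_0,f_1$ reduce to $(z')^e$ and $1-(z')^e$. These two reductions
are linearly independent. So the identity $c_0f_0+c_1f_1=1$ forces $c_0,c_1$ to
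be integral, and then to be congruent to $1$.

Now consider the normalized fibre product
$$T:=h_1^*C\times_L h_2^*C .$$
It is a disjoint union of copies of a Galois covering of $L$ of degree prime to
$p$, unramified outside $Z$. Its transform is
$$T'=(h_1')^*C_{\delta_1}\times_{L'}(h_2')^*C_{\delta_2}.$$
Denote reductions by a bar. Above the generic point of the component $\xi$, the
reduction of $T$ is the fibre product of the pull backs of $\bar C$ by $z^e$
and by $z$. As $p$ is good, this is $\bar C\times_{\PP^1}\bar C$, which has
$|G|$ components. In the same way the reduction of $T'$ above $\xi'$ is
$\bar C_{\delta_1}\times_{\PP^1}\bar C_{\delta_2}$.

By Lemma \ref{tree} the latter also has $|G|$ components. Hence the two Galois
coverings $\bar C_{\delta_1}$ and $\bar C_{\delta_2}$, which have degree $|G|$,
are isomorphic. We conclude by A).
\QED

\begin{prop}\label{back}
We have $C_{\rm id}\cong C$.
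\end{prop}

\Proof
Step 1. By Proposition \ref{large} there is a finite set $Z_0\supset B$ such
that $C_\gamma\cong C$ whenever the cusps of $\gamma$ include $Z_0$. Let
$\gamma_0$ be one such Belyi map, and let $m$ be a projectivity with
$m(B)=\{-1,i,-i\}$. Then
$$\eta:=\frac1{1-(m\circ\gamma_0)^4}$$
is a Belyi map which has a pole at every point of $Z_0$, in particular at
$0,1,\infty$. Choose $\omega$ with $m(\gamma_0(\omega))=1$. It is a
{\it simple} pole of $\eta$, and $\omega\notin B$.

Step 2. Let $K$ be a number field over which $\eta$ and all its poles are
defined. Choose a good prime $p$ so large that, at all places above $p$, the
reduction of $\eta$ has the same degree as $\eta$ and the poles of $\eta$ are
pairwise incongruent. By B), applied to $p\eta$, there is an integer $a$ prime
to $p$ such that the fibre of $\eta$ above $\lambda:=a/p$ is one orbit of
$\mathrm{Gal}(\Qb/K)$. Fix a point $\mu$ in this fibre.

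At any place above $p$ we have $\lambda\equiv\infty$, so each pole of $\eta$ is
congruent to some point of the fibre. Conjugating over $K$ we deduce:
\begin{equation}\label{anypole}
\text{for each pole $s$ of $\eta$ there is a place above $p$ at which }
\mu\equiv s.
\end{equation}

Step 3. Following Belyi, put
$$\delta(z):=\Big(\frac z\lambda\Big)^a\Big(\frac{1-z}{1-\lambda}\Big)^{p-a}.$$
Its only critical point outside $B$ is $\lambda$, and $\delta(\lambda)=1$. Thus
$\gamma:=\delta\circ\eta$ is a Belyi map whose cusps include $Z_0$, $\omega$
and $\mu$.

For three distinct cusps $s_0,s_1,s_\infty$ of $\gamma$, let $h$ be the
projectivity sending them to $0,1,\infty$, and put
$$C(s_0,s_1,s_\infty):=C_{\gamma\circ h^{-1}}.$$
If two triples reduce to the same triple of distinct points at a place above
$p$, then the two projectivities are congruent, and Lemma \ref{link} applies
with $e=1$. We use (\ref{anypole}) successively for $s=\infty$, $s=\omega$ and
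$s=1$, and obtain
$$C\cong C_\gamma=C(0,1,\infty)\cong C(0,1,\mu)\cong C(0,1,\omega)
\cong C(0,\mu,\omega).$$

Step 4. Take once more a place with $\mu\equiv\omega$. The projectivity
$y:=z/(z-\omega)$ has good reduction. In the coordinate $y$, both $\eta$ and
its reduction have a simple pole at $\infty$. Hence $\eta=R_1(y)/R_2(y)$, where
$R_1,R_2$ are integral polynomials whose leading coefficients are units, and
$\deg R_1=\deg R_2+1$.

The value $y_0:=y(\mu)$ has $|y_0|>1$, and $h:=y/y_0$ is the projectivity
attached to $(0,\mu,\omega)$. We find
$$\frac\eta\lambda=\frac{R_1(y_0h)}{R_1(y_0)}\cdot\frac{R_2(y_0)}{R_2(y_0h)}
\equiv h .$$
Since $|\lambda|>1$, we also have
$$\delta(\lambda z)=z^a\Big(\frac{z-\lambda^{-1}}{1-\lambda^{-1}}\Big)^{p-a}
\equiv z^p .$$
Therefore $\gamma\equiv h^p$. Lemma \ref{link}, applied to
$\gamma={\rm id}\circ\gamma=(\gamma\circ h^{-1})\circ h$, gives
$C_{\rm id}\cong C(0,\mu,\omega)\cong C$.
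\QED

{\it Proof of (iii) $\Rightarrow$ (i) in Theorem \ref{main}.}
After the normalizations made above, Proposition \ref{back} says that
$\alpha(N)=N$ for every open normal subgroup $N$ such that $X_N$ has positive
genus. If $X_N$ has genus zero, then $N$ is normally generated by powers of
$x_0,x_1,x_\infty$, and it is fixed because $\alpha$ is peripheral. Jarden
\cite{jar} proved that an automorphism of a non abelian free profinite group
which fixes every open normal subgroup is inner. (His theorem plays the same
role in \cite{gj}.) Hence $\alpha$ is trivial in $\Out(F)$.
\QED

\section{Picard numbers}

\subsection{Products of curves}

Let $\mathcal A$ be the $\Q$-vector space whose basis is the set of isogeny
classes of simple abelian varieties over $\Qb$. Every abelian variety $A$ has a
class $[A]\in\mathcal A$, which determines it up to isogeny. The bilinear form
$([A],[A']):={\rm rank}\,{\rm Hom}(A,A')$ is diagonal in this basis and
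positive definite. For two curves we have
\begin{equation}\label{pic}
\rho(X\times Y)=2+([J(X)],[J(Y)]).
\end{equation}

{\it End of the proof of Theorem \ref{main}.}
The implication (i) $\Rightarrow$ (ii) is clear, since $\SSS_3$ does not change
the underlying curves. Assume (ii). By (\ref{pic}) the vectors
$[J(X_U)]-[J(X_V)]$ and $[J(X_{\alpha U})]-[J(X_{\alpha V})]$ have the same
length. If the first is zero, so is the second. This is (iii).
\QED

\subsection{Surfaces of Beauville type}

The product $X_U\times X_V$ is of Beauville type when both factors are
unramified quotients of triangular curves of genus $\ge2$. We show that this
case implies the general one.

\begin{lem}\label{roots}
Let $C$ be a triangular curve of genus $\ge2$ with group $G$. There is a
triangular curve $\tilde C$ with group $\tilde G$, unramified over $C$, with the
following property. If $g\in\tilde G$ has a power $g^k\ne1$ with a fixed point
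on $\tilde C$, then the image of $g$ in $G$ has a fixed point on $C$.
\end{lem}

\Proof
Write $C=\HH/\Lambda$ and $G=\Delta/\Lambda$, where $\Delta$ is a triangle
group and $\Lambda$ is torsion free. Each of the finitely many groups $\Delta'$
between $\Lambda$ and $\Delta$ has finitely many conjugacy classes of torsion
elements, and is conjugacy separable \cite{fr}. So there is a subgroup
$\tilde\Lambda\le\Lambda$, normal and of finite index in $\Delta$, such that
these classes stay distinct in every $\Delta'/\tilde\Lambda$. Put
$\tilde C:=\HH/\tilde\Lambda$.

If $g^k\ne1$ has a fixed point, it is the image of an elliptic element
$e\in\Delta$. Let $\hat g\in\Delta$ lift $g$. The elements $e$ and
$\hat ge\hat g^{-1}$ have the same image in $\tilde G$. They are therefore
conjugate in $\Delta':=\Lambda\langle e\rangle$, and hence by an element
$l\in\Lambda$. Then $l^{-1}\hat g$ commutes with $e$, so it fixes the fixed
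point of $e$ in $\HH$.
\QED

{\it Proof of Theorem \ref{surf}.}
Only the sufficiency needs a proof. Let $\pi_U$ be the permutation character of
$F$ on $F/U$, and let $R$ be the $\Q$-span of these functions. A linear
relation between permutation characters gives the same relation between the
classes of the Jacobians of the quotient curves (Kani and Rosen \cite{kr}). So
there is a linear map $J:R\to\mathcal A$ with $J(\pi_U)=[J(X_U)]$. The
automorphism $\alpha$ acts linearly on $R$ by $\pi_U\mapsto\pi_{\alpha U}$. By
Theorem \ref{main} and (\ref{pic}), it suffices to show that the form
$$b(\psi_1,\psi_2):=(J\alpha\psi_1,J\alpha\psi_2)-(J\psi_1,J\psi_2)$$
vanishes on $R$.

Let $R_0$ be spanned by the $\pi_U$ such that $X_U$ has genus zero. Let $R_1$
be spanned by the $\pi_U$ such that $X_U$ is the quotient of a triangular curve
of genus $\ge2$ by a subgroup of its group which acts freely. The form $b$
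vanishes on $R_0\times R$ because $\alpha$ preserves the genus, and on
$R_1\times R_1$ by hypothesis. We claim that $R=R_0+R_1$.

Restrict the elements of $R$ to the disjoint union of the three groups
$\langle x_j\rangle$. Let $\epsilon_{j,n}$ be the function which on
$\langle x_j\rangle$ is the character of an $n$-cycle minus the constant $n$,
and which is zero on the other two groups. The restriction of any $\pi_U$ is a
linear combination of the constant $1$ and of the $\epsilon_{j,n}$. The
identity map of $\PP^1$ gives $1$, and the cyclic covering of degree $n$
branched at $j,k\in B$ gives $n+\epsilon_{j,n}+\epsilon_{k,n}$. Using the three
pairs $\{j,k\}$ we see that each $\epsilon_{j,n}$ comes from $R_0$. It is thus
enough to treat an element $\psi\in R$ which vanishes on all three groups
$\langle x_j\rangle$.

The function $\psi$ factors through the group $G$ of a triangular curve $C$ of
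genus $\ge2$. It vanishes on the elements of $G$ which have a fixed point. Take
$\tilde C$ as in Lemma \ref{roots}. If $g\in\tilde G$ and $\psi(g)\ne0$, then
$\langle g\rangle$ acts freely on $\tilde C$. Moreover $\psi$ is constant on
the set of conjugates of the generators of $\langle g\rangle$. By M\"obius
inversion, the characteristic function of this set is a rational combination of
the permutation characters of $\tilde G/H$ with $H\le\langle g\rangle$. Hence
$\psi\in R_1$.
\QED

\subsection{Questions of conjugacy}

{\it Proof of Theorem \ref{finite}.}
The subgroups $F_n$ are characteristic and form a basis of neighbourhoods of
the identity, and $F_n/F_{n+1}$ is characteristic in $Q_{n+1}$. So the groups
$\Gamma_n$ form an inverse system. By compactness its limit $\Gamma$ is the
group of peripheral automorphisms of $F$ which satisfy condition (ii). By
Theorem \ref{main} we have $\Gamma/\mathrm{Int}(F)=\Gal$. Inverse limits of
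finite groups are exact, and 1 follows.

The images of the groups $\Gamma_n$, $n\ge d$, in the finite group $\Gamma_d$
form a decreasing sequence whose intersection is the image of $\Gamma$. So they
are equal to the image of $\Gamma$ for $n\ge n_0$. The actions on Belyi maps of
degree $\le d$, and on Beauville structures on groups of order $\le d$, factor
through $\Gamma_d$. This proves 2.
\QED

We end with two questions which our method leaves open. The proof of Theorem
\ref{surf} uses surfaces of Beauville type which are not rigid.

\medskip
{\bf Question 1:} {\it Is a peripheral automorphism which preserves the Picard
numbers of all unmixed Beauville surfaces necessarily Galois?}

\medskip
The integer $n_0$ of Theorem \ref{finite} comes from a compactness argument.

\medskip
{\bf Question 2:} {\it How fast does $n_0$ grow with $d$?}

\begin{thebibliography}{BCG15}

\bibitem[BCG05]{bcg} I. Bauer, F. Catanese, F. Grunewald, {\it Beauville
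surfaces without real structures, I}, in: Geometric methods in algebra and
number theory, Progr. Math. 235, Birkh\"auser (2005), 1--42.

\bibitem[BCG15]{bcg2} I. Bauer, F. Catanese, F. Grunewald, {\it Faithful
actions of the absolute Galois group on connected components of moduli spaces},
Invent. Math. 199 (2015), 859--888.

\bibitem[Bea]{bea} A. Beauville, {\it Surfaces alg\'ebriques complexes},
Ast\'erisque 54 (1978).

\bibitem[Bel]{bel} G. V. Belyi, {\it On Galois extensions of a maximal
cyclotomic field}, Math. USSR Izv. 14 (1980), 247--256.

\bibitem[BKT]{bkt} F. Bogomolov, M. Korotiaev, Y. Tschinkel, {\it A Torelli
theorem for curves over finite fields}, Pure Appl. Math. Q. 6 (2010), 245--294.

\bibitem[BV]{bv} J. Booher, J. F. Voloch, {\it Recovering algebraic curves from
$L$-functions of Hilbert class fields}, arXiv:2003.10597.

\bibitem[BLR]{blr} S. Bosch, W. L\"utkebohmert, M. Raynaud, {\it N\'eron
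models}, Springer (1990).

\bibitem[Cat]{cat} F. Catanese, {\it Fibred surfaces, varieties isogenous to a
product and related moduli spaces}, Amer. J. Math. 122 (2000), 1--44.

\bibitem[Dri]{dri} V. G. Drinfeld, {\it On quasitriangular quasi-Hopf algebras
and a group closely connected with $\Gal$}, Leningrad Math. J. 2 (1991),
829--860.

\bibitem[FR]{fr} B. Fine, G. Rosenberger, {\it Conjugacy separability of
Fuchsian groups and related questions}, Contemp. Math. 109 (1990), 11--18.

\bibitem[GJ]{gj} G. Gonz\'alez-Diez, A. Jaikin-Zapirain, {\it The absolute
Galois group acts faithfully on regular dessins and on Beauville surfaces},
Proc. London Math. Soc. 111 (2015), 775--796.

\bibitem[Gro]{esq} A. Grothendieck, {\it Esquisse d'un programme}, in:
Geometric Galois actions 1, London Math. Soc. Lecture Note Ser. 242 (1997),
5--48.

\bibitem[Gui]{gui} P. Guillot, {\it An elementary approach to dessins d'enfants
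and the Grothendieck--Teichm\"uller group}, arXiv:1309.1968.

\bibitem[HR]{hr} W. Herfort, L. Ribes, {\it Torsion elements and centralizers
in free products of profinite groups}, J. Reine Angew. Math. 358 (1985),
155--161.

\bibitem[HMT]{hmt} Y. Hoshi, S. Mochizuki, S. Tsujimura, {\it Combinatorial
construction of the absolute Galois group of the field of rational numbers},
J. Math. Sci. Univ. Tokyo 32 (2025), 1--125.

\bibitem[Iha]{iha} Y. Ihara, {\it Braids, Galois groups, and some arithmetic
functions}, Proc. ICM Kyoto 1990, 99--120.

\bibitem[Jar]{jar} M. Jarden, {\it Normal automorphisms of free profinite
groups}, J. Algebra 62 (1980), 118--123.

\bibitem[KR]{kr} E. Kani, M. Rosen, {\it Idempotent relations and factors of
Jacobians}, Math. Ann. 284 (1989), 307--327.

\bibitem[Mo04]{moc} S. Mochizuki, {\it Noncritical Belyi maps}, Math. J.
Okayama Univ. 46 (2004), 105--113.

\bibitem[Mo07]{moc2} S. Mochizuki, {\it A combinatorial version of the
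Grothendieck conjecture}, Tohoku Math. J. 59 (2007), 455--479.

\bibitem[Pop]{pop} F. Pop, {\it Finite tripod variants of I/OM}, Invent. Math.
216 (2019), 745--797.

\bibitem[PT]{pt} F. Pop, A. Topaz, {\it A linear variant of GT},
arXiv:2104.10504.

\bibitem[Sai]{sai} M. Sa\"{\i}di, {\it Rev\^etements mod\'er\'es et groupe
fondamental de graphe de groupes}, Compositio Math. 107 (1997), 319--338.

\bibitem[Sch]{sch} L. Schneps, {\it Closed open problems on profinite $\GT$},
arXiv:2612.42966.

\bibitem[Ser]{ser} J.-P. Serre, {\it Topics in Galois theory}, Jones and
Bartlett (1992).

\bibitem[SGA1]{sga} A. Grothendieck, {\it Rev\^etements \'etales et groupe
fondamental}, Lecture Notes in Math. 224, Springer (1971).

\bibitem[SV]{sv} A. V. Sutherland, J. F. Voloch, {\it Maps between curves and
arithmetic obstructions}, arXiv:1709.05734.

\bibitem[Tam]{tam} A. Tamagawa, {\it On the tame fundamental groups of curves
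over algebraically closed fields of characteristic $>0$}, in: Galois groups and
fundamental groups, MSRI Publ. 41 (2003), 47--105.

\bibitem[Tsu]{tsu} S. Tsujimura, {\it Combinatorial Belyi cuspidalization and
arithmetic subquotients of the Grothendieck--Teichm\"uller group}, Publ. Res.
Inst. Math. Sci. 56 (2020), 779--829.

\bibitem[Yui]{yui} N. Yui, {\it On the Jacobian varieties of hyperelliptic
curves over fields of characteristic $p>2$}, J. Algebra 52 (1978), 378--410.

\end{thebibliography}

\end{document}
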